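\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}

\begin{document}

\title{Elementary methods in polynomial sum-product estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shen's theorem that $|A+A||f(A,A)|\gtrsim |A|^{5/2}$ for every finite set $A\subset\R$ and every $f\in\R[x,y]$ which is not a polynomial in a linear form. The proof counts consecutive elements of $A$, using Rolle's theorem and B\'ezout's theorem in the plane. It needs no incidence theorem and no irreducibility theorem.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H os and Szemer\'edi \cite{ES} discovered that a finite set of integers cannot have both few sums and few products. Elekes \cite{El} deduced from the Szemer\'edi--Trotter theorem that every finite $A\subset\R$ satisfies
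$$|A+A||A\cdot A|\gtrsim |A|^{5/2},$$
and Elekes, Nathanson and Ruzsa \cite{ENR} extended his argument to convex functions. Working in finite fields, Vu \cite{Vu} asked which polynomials $f(x,y)$ can take the place of $xy$. Arithmetic progressions show that one has to exclude the polynomials in a single linear form, which are called degenerate. Shen \cite{Shen} proved that over the reals every other polynomial satisfies
\begin{equation}\label{shen}
|A+A||f(A,A)|\gtrsim |A|^{5/2}.
\end{equation}
He applies Sz\'ekely's incidence theorem \cite{Sz} to the curves $y=f(x-a,b)$. To meet its hypotheses he reduces to non-composite $f$, shows that few of the curves coincide, and bounds the number of curves through two points by combining B\'ezout's theorem with Stein's theorem \cite{St} on the reducibility of $f-\lambda$.

Later work has gone further, again by way of incidence bounds. Improving on \cite{ER} and \cite{RSS}, Solymosi and Zahl \cite{SZ} showed that $|f(A,A)|\gtrsim|A|^{3/2}$ unless $f$ has the form $h(u(x)+v(y))$ or $h(u(x)v(y))$. This gives \eqref{shen} outside these two forms. Jing, Roy and Tran \cite{JRT} extended the bound $\max(|A+A|,|f(A,A)|)\gtrsim|A|^{5/4}$ to pairs of polynomials, using \cite{RSS}, a semialgebraic incidence theorem and o-minimality. Das, Pohoata and Sheffer \cite{DPS} obtained stronger estimates for a special class of polynomials when $A+A$ is small.

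For particular functions an elementary method is known. Solymosi \cite{So} reproved Elekes's bound, even for complex numbers, by observing that neighbouring elements $a,a'$ of $A$ usually give pairs $(a+c,a'+c)$ and $(ab,a'b)$ which are close in $A+A$ and in $A\cdot A$. There are few close pairs, while the four numbers determine $a$, $b$ and $c$. Ruzsa, Shakan, Solymosi and Szemer\'edi \cite{RSSS} treated $F(x)+y$, with $F$ strictly convex, in the same way.

In this paper we show that this method proves all of Shen's theorem. For non-degenerate $f$ of degree $k$ we obtain
$$|A+A||f(A,A)|\ge (36k)^{-3/2}|A|^{5/2}.$$
The counting scheme is that of \cite{So} and \cite{RSSS}. To use it for a general polynomial, one has to recover $(a,b)$, up to boundedly many choices, from
$$f(a,b)=t,\qquad f(a+d,b)=t'.$$
Up to a change of variables, this is the system to which Shen applies B\'ezout's theorem, and he needs Stein's theorem because the two equations may have a common factor. Our observation is that common factors need not be excluded. When $a$ and $a+d$ are consecutive in $A$, the ratio $f_y/f_x$ is almost always strictly monotone between $(a,b)$ and $(a+d,b)$. The two curves then cross transversally at $(a,b)$, so this point lies on no common component. (The use of this ratio to detect special polynomials is familiar from Elekes and R\'onyai \cite{ER}.) All the exceptional cases are then counted together, by the roots of a polynomial in one variable. We know of no earlier proof of \eqref{shen} for general $f$ that avoids incidence theorems.

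\section{Algebraic preliminaries}

We write $f(A,B)=\{f(a,b):a\in A,\ b\in B\}$. The notation $X\gtrsim Y$ means that $X\ge cY$ for some $c>0$ depending only on the degrees of the polynomials involved. The subscripts $x$ and $y$ denote partial derivatives. The first definition is the one used in \cite{Vu} and \cite{Shen}.

\begin{definition}
We call $f\in\R[x,y]$ \emph{degenerate} if $f(x,y)=Q(\alpha x+\beta y)$ for some $Q\in\R[t]$ and $\alpha,\beta\in\R$. In particular, a non-degenerate polynomial has degree at least $2$.
\end{definition}

\begin{definition}
A common zero $p\in\R^2$ of $F,G\in\R[x,y]$ is \emph{simple} if $\nabla F(p)$ and $\nabla G(p)$ are linearly independent.
\end{definition}

Apart from calculus, we use only the following classical result (see, for example, \cite[Theorem 4.1]{Tao}).

\begin{theorem}[B\'ezout]
Two nonzero polynomials in $\R[x,y]$ of degree at most $k$, with no nonconstant common factor, have at most $k^2$ common zeros in $\R^2$.
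\end{theorem}

For simple zeros it is well known that no hypothesis on factors is needed.

\begin{corollary}\label{simple}
Any two polynomials $F,G\in\R[x,y]$ of degree at most $k$ have at most $k^2$ simple common zeros.
\end{corollary}

\begin{proof}
If $F$ or $G$ is the zero polynomial, there are none. Otherwise write $F=HF_1$ and $G=HG_1$ with $F_1,G_1$ coprime. At a zero of $H$, both $\nabla F$ and $\nabla G$ are multiples of $\nabla H$. Hence $H\neq0$ at every simple common zero, and such a point is a common zero of $F_1$ and $G_1$. B\'ezout's theorem applies to this pair.
\end{proof}

\section{Main results}

Throughout this section $f\in\R[x,y]$ is non-degenerate of degree $k$. We first prove the recovery statement described in the introduction, and then carry out the count. Put
$$r=\frac{f_y}{f_x},\qquad P=f_x\,(f_xf_{xy}-f_yf_{xx}).$$
Then $P$ is a polynomial of degree at most $3k-4$, and $r_x=P/f_x^3$ wherever $f_x\ne0$.

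\begin{lemma}\label{nonzero}
After replacing $f(x,y)$ by $f(y,x)$ if necessary, $P$ is not the zero polynomial.
\end{lemma}

\begin{proof}
Suppose $\alpha f_x+\beta f_y\equiv0$ with $(\alpha,\beta)\ne(0,0)$. Then $f$ is constant on every line of direction $(\alpha,\beta)$, so it is a polynomial in $\beta x-\alpha y$, a contradiction. Hence $f_x$ and $f_y$ are nonzero and the rational function $r$ is not constant. Exchanging the variables of $f$ replaces $r(x,y)$ by $1/r(y,x)$, so we can arrange that $r_x\not\equiv0$.
\end{proof}

\begin{lemma}\label{recover}
Let $d>0$ and $t,t'\in\R$. There are at most $k^2$ points $(a,b)\in\R^2$ such that
$$f(a,b)=t,\qquad f(a+d,b)=t',$$
and $P(x,b)\ne0$ for all $x\in[a,a+d]$.
\end{lemma}

\begin{proof}
Let $(a,b)$ be such a point. Neither $f_x(x,b)$ nor $r_x(x,b)$ vanishes on $[a,a+d]$, so $r(a,b)\ne r(a+d,b)$ by Rolle's theorem. Since $\nabla f=f_x\cdot(1,r)$, the vectors $\nabla f(a,b)$ and $\nabla f(a+d,b)$ are linearly independent. Thus $(a,b)$ is a simple common zero of $f(x,y)-t$ and $f(x+d,y)-t'$, and Corollary \ref{simple} applies.
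\end{proof}

\begin{theorem}\label{main}
Let $f\in\R[x,y]$ be non-degenerate of degree $k$. Every finite set $A\subset\R$ satisfies
$$|A+A||f(A,A)|\ge (36k)^{-3/2}|A|^{5/2}.$$
\end{theorem}

For the proof we need to say when two elements of a finite nonempty set $X\subset\R$ are close. Given a real number $\lambda>0$, let $q=\lceil |X|/\lambda\rceil$, and let $X_0$ consist of the elements of $X$ in positions $q,2q,3q,\dots$ in increasing order. Call an ordered pair of elements of $X$ \emph{close} if both lie in the same component of $\R\setminus X_0$. Each component contains at most $q-1<|X|/\lambda$ elements of $X$, so
\begin{equation}\label{cut}
|X_0|\le\lambda,\qquad \#\{\text{close pairs in }X\}\le |X|^2/\lambda.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Put $n=|A|$, $S=A+A$ and $T=f(A,A)$. If $n\le36k$, the theorem follows from $|S||T|\ge n$, so let $n>36k$. Exchanging the variables of $f$ does not change $T$, so by Lemma \ref{nonzero} we may assume that $P\not\equiv0$. Construct $S_0\subset S$ as above with $\lambda=n/12$, and $T_0\subset T$ with $\lambda=n/(12k)$. For $a\in A$ other than the largest element, let $a'$ denote the next element of $A$.

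Call a triple $(a,b,c)\in A^3$ \emph{good} if $a\ne\max A$ and the polynomial
$$\Phi_{b,c}(x)=P(x,b)\prod_{s\in S_0}(x+c-s)\prod_{t\in T_0}\bigl(f(x,b)-t\bigr)$$
has no root in $[a,a']$. We bound the number of good triples from both sides.

\smallskip
\emph{Lower bound.} View $P$ as a polynomial in $x$. One of its coefficients is a nonzero polynomial in $y$ of degree less than $3k$, so $P(x,b)\not\equiv0$ for at least $n-3k\ge n/2$ elements $b\in A$. Fix such a $b$ and any $c\in A$. Since $f_x$ divides $P$, the polynomial $f(x,b)$ is not constant. Hence $\Phi_{b,c}\not\equiv0$, and
$$\deg\Phi_{b,c}\le(3k-4)+\frac n{12}+k\cdot\frac n{12k}\le\frac n4-4.$$
Each root lies in at most two of the $n-1$ intervals $[a,a']$, so at least $n/2$ of these intervals contain no root. Summing over $b$ and $c$, we find at least $n^3/4$ good triples.

\smallskip
\emph{Upper bound.} To a good triple assign the quadruple
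$$(s,s',t,t')=\bigl(a+c,\ a'+c,\ f(a,b),\ f(a',b)\bigr)\in S^2\times T^2.$$
As $x$ runs over $[a,a']$, the continuous functions $x+c$ and $f(x,b)$ avoid $S_0$ and $T_0$ respectively. Therefore $(s,s')$ is a close pair in $S$ and $(t,t')$ is a close pair in $T$. The quadruple determines $d=a'-a=s'-s$. Since $P(x,b)$ has no root in $[a,a']$, Lemma \ref{recover} leaves at most $k^2$ choices for $(a,b)$, and then $c=s-a$. So each quadruple comes from at most $k^2$ good triples.

\smallskip
Combining the two bounds with \eqref{cut}, we get
$$\frac{n^3}{4}\le k^2\cdot\frac{12|S|^2}{n}\cdot\frac{12k|T|^2}{n}.$$
Thus $|S||T|\ge n^{5/2}/(24k^{3/2})\ge(36k)^{-3/2}n^{5/2}$.
\end{proof}

\begin{remark}
The elements $a,b,c$ may be taken from three different finite sets $A,B,C\subset\R$. If $P\not\equiv0$, $|A|\ge36k$ and $|B|\ge6k$, the same proof finds at least $|A||B||C|/4$ good triples and gives
$$|A+C||f(A,B)|\ge\frac{|A|^{3/2}|B|^{1/2}|C|^{1/2}}{24k^{3/2}}.$$
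In particular, Theorem \ref{main} also holds with $A-A$ in place of $A+A$.
\end{remark}

\begin{remark}
For an inequality that holds for sets of every size, the factor $k^{-3/2}$ in Theorem \ref{main} has the right order. Take $A=\{1,\dots,k-1\}$ with $k\ge2$, and $f=y\prod_{a\in A}(x-a)$. This polynomial has degree $k$, and it is non-degenerate because $f_y/f_x$ is not constant. Here $|A+A||f(A,A)|=2k-3$, and $k^{-3/2}|A|^{5/2}$ is also of order $k$.
\end{remark}

\end{document}
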